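\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{A short proof of the Ranjan--Santhanam generalisation of Obata's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\oM}{\overline{M}}
\newcommand{\om}{\overline{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\begin{document}
\maketitle

\begin{abstract}
Ranjan and Santhanam described the complete Riemannian manifolds carrying a
function $u$ whose hessian has only the eigenvalues $-u$ and $-\frac{u+1}2$,
with $\nabla u$ in the eigenspace of $-u$. We give a short proof of their
structure theorem, and of the characterisations of compact rank-1 symmetric
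spaces that follow from it. The main point is that $\nabla u$ is a transverse
section of an eigenbundle of the hessian.
\end{abstract}

\section{Introduction}
By an estimate of Lichnerowicz \cite{Li}, a complete $d$-manifold with
$Ric\geq d-1$ has first eigenvalue at least $d$. Obata \cite{Ob} settled the
case of equality by showing that the unit sphere is the only complete
manifold on which $\nabla^2u=-u\,\Id$ has a nonconstant solution.

Molzon and Pinney Mortensen \cite{MP} found a similar equation that singles
out $\CP^n$ among K\"ahler manifolds. Ranjan and Santhanam \cite{RS} then
treated all compact rank-1 symmetric spaces together, using the condition
\[
\text{each eigenvalue of $\nabla^2u$ is $-u$ or $-\tfrac{u+1}2$, and }\
\nabla^2u(\nabla u)=-u\,\nabla u. \tag{$*$}
\]
Further K\"ahler variants are studied in \cite{Sa,GHPS}.

The proof of the main theorem in \cite{RS} (Theorem 1 below) excludes saddle
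points by a limiting argument with broken geodesics, and then studies the cut
locus separately for one and for two maxima. It concludes by the theorems of
Omori, Nakagawa--Shiohama and Bott--Samelson. In this paper all these steps
are replaced by one observation: \emph{away from the maxima, $\nabla u$ is a
section of the eigenbundle of $-u$, and it is transverse to the zero
section.} The minimum set is thus a submanifold with known normal bundle.
The Blaschke property is then immediate, and the Thom isomorphism gives the
cohomology ring. As in \cite{RS}, the list of possible degrees of its
generator rests on Adams' theorem on the Hopf invariant.

We also reprove the other three theorems of \cite{RS}, without Wirtinger's
inequality and without quoting the classification of Riemannian submersions
of spheres. The statements are all due to Ranjan and Santhanam, and are
numbered as in the arXiv version of \cite{RS}. They tacitly require $u$ to be
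nonconstant, since $0$ and $-1$ satisfy $(*)$ on any manifold.

\begin{theorem}
Let $(M,g)$ be a complete connected Riemannian manifold of dimension
$d\geq2$, and let $u\in C^2(M)$ be a nonconstant solution of $(*)$. Then
\begin{enumerate}
\item The eigenvalue $-u$ has constant multiplicity $k$ on $\{u\neq1\}$, and
$k\in\{1,2,4,8,d\}$.
\item For $k=1$, $M$ is $S^d$ or $\mathbb{RP}^d$ with constant curvature
$\frac14$.
\item For $k=d$, $M$ is $S^d$ with constant curvature $1$.
\item For $k\geq2$, $u$ has a unique maximum point $m$, and $M$ is a Blaschke
manifold at $m$ with totally geodesic cut locus. Moreover $d=kn$, and the ring
$H^*(M,\Z)$ is generated in degree $k$ and isomorphic to $H^*(\oM,\Z)$ for a
compact rank-1 symmetric space $\oM$.
\end{enumerate}
\end{theorem}

Here $\oM$ is the unit sphere if $k=d$. Otherwise it is $\CP^n$,
$\mathbb{HP}^n$ or $\mathbb{OP}^2$ for $k=2$, $4$ or $8$, with curvature
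between $\frac14$ and $1$. \emph{Blaschke at $m$} means that, for each cut
point $q$, the directions at $q$ of the shortest geodesics to $m$ form a great
subsphere.

\begin{theorem}
In Theorem 1, if $k\geq2$ then $\Vol(M)=\Vol(\oM)$.
\end{theorem}

\begin{theorem}
In Theorem 1, if $M$ is K\"ahler then it is isometric to $\CP^n$ with
holomorphic sectional curvature $1$ (or possibly $\frac14$, when $d=2$).
\end{theorem}

\begin{theorem}
In Theorem 1, suppose that $k\geq2$ and that $M$ is a $P_{2\pi}$ manifold at
$m$, that is, all unit speed geodesics from $m$ are $2\pi$-periodic. Then $M$
is isometric to $\oM$.
\end{theorem}

\section{Preliminaries}
We write $H=\nabla^2u$ and $\gamma_v(t)=\exp(tv)$. We begin with the usual
first integral, familiar from Obata's equation and from transnormal functions
\cite{Wa}. By $(*)$,
$\nabla(|\nabla u|^2+u^2)=2H\nabla u+2u\nabla u=0$, so
\[
|\nabla u|^2+u^2=A^2
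\]
for a constant $A>0$. Put
\[
Z=\{u=A\},\qquad C=\{u=-A\},\qquad r=\arccos(u/A).
\]
On the nonempty open set $\Omega=M\setminus(Z\cup C)$ we have $|\nabla r|=1$.
The integral curves of $\nabla r$ are therefore geodesics. By completeness
each extends to a geodesic $\gamma:[0,\pi]\to M$ from $Z$ to $C$ with
$r(\gamma(t))=t$. We call these geodesics \emph{meridians}. Exactly one passes
through each point of $\Omega$.

As $r$ is $1$-Lipschitz, meridians are minimising, and on $\Omega$ we have
$\dist(\cdot,Z)=r$ and $\dist(\cdot,C)=\pi-r$. Along a shortest path to $Z$ or
to $C$, the function $r$ must then vary at unit speed. Hence
\begin{equation}\label{short}
\text{a shortest path from a point of $\Omega$ to $Z$ or $C$ is part of a
meridian.}
\end{equation}

\begin{lemma}\label{balls}
The set $Z$ is discrete. For $m\in Z$, every unit speed geodesic
$[0,\pi]\to M$ from $m$ is a meridian, and $\exp_m$ maps the open ball of
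radius $\pi$ diffeomorphically onto an open set $B_m$, on which
$u=A\cos\dist(m,\cdot)$. The set $M\setminus C$ is the disjoint union of the
$B_m$.
\end{lemma}
\begin{proof}
On $Z$ the hessian is negative definite by $(*)$, so $Z$ is discrete. A short
initial segment of a geodesic from $m$ is then a shortest path to $Z$, and the
geodesic is a meridian by (\ref{short}). The rest follows because meridians
cover $\Omega$, do not meet in $\Omega$, and have no conjugate points before
time $\pi$.
\end{proof}

In particular $u$ is smooth off $C$, and $H=-A\,\Id$ on $Z$.

\begin{lemma}\label{mult}
The number $k=\dim\ker(H+u\,\Id)$ is a positive constant on $\{u\neq1\}$, and
$u$ is smooth on $M$. Either $A=1$ or $k=d$.
\end{lemma}
\begin{proof}
Where $u\neq1$ the two values in $(*)$ are distinct, so $k$ is locally
constant there and
\begin{equation}\label{trace}
\tr(H+u\,\Id)=\tfrac12(d-k)(u-1).
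\end{equation}
If $A\leq1$, then $\{u=1\}\subseteq Z$. If $A>1$, then $\{u=1\}$ is a regular
level set, near which the left side of (\ref{trace}) is smooth and on which it
vanishes; so $k$ extends continuously across it. In both cases $k$ is constant,
because $M\setminus Z$ is connected. It is positive since $\nabla u\neq0$ on
$\Omega$.

By continuity the linear elliptic equation (\ref{trace}) holds on all of $M$,
so $u$ is smooth. At a point of $Z$ it reads $(d-k)(A-1)=0$.
\end{proof}

If $k=d$ we may divide $u$ by $A$. So from now on $A=1$ and $u=\cos r$. Over
$M\setminus Z$ we have the smooth bundle
\[
E=\ker(H+u\,\Id)
\]
of rank $k$, and $H=-\frac{u+1}2\,\Id$ on $E^\perp$. The next lemma is the main
step. It takes the place of general results on focal varieties such as those
of \cite{Wa,GT}.

\begin{lemma}\label{key}
The set $C$ is a totally geodesic submanifold of codimension $k$, with normal
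bundle $E|_C$. The unit speed geodesics $[0,\pi]\to M$ leaving $C$ normally
are exactly the reversed meridians.
\end{lemma}
\begin{proof}
By $(*)$, $\nabla u$ is a section of $E$, and its zero set in $M\setminus Z$ is
$C$. Its derivative at $q\in C$ is $H_q$. Since $u(q)=-1$, this is the
orthogonal projection onto $E_q$. So the section is transverse to the zero
section, and $C$ is a submanifold with $T_qC=E_q^\perp$.

Let $X,Y$ be local sections of $E^\perp$. Differentiating
$\ip{\nabla u}{Y}=0$ along $X$ gives
\[
\ip{\nabla u}{\nabla_XY}=\tfrac{u+1}2\ip XY .
\]
Differentiate again at $q\in C$, in a direction $\nu\in E_q$. As $\nabla u$ and
$u+1$ vanish at $q$, and $H\nu=\nu$, we get $\ip{\nu}{\nabla_XY}=0$. Thus $C$ is
totally geodesic.

A meridian is a shortest path to $C$, so it meets $C$ normally. Conversely, a
short normal segment is a shortest path to $C$, so (\ref{short}) applies to
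it.
\end{proof}

Finally, let $J$ be a normal Jacobi field along a meridian $\gamma$, with
$J(0)=0$. It comes from a variation through meridians, so on $(0,\pi)$ it
satisfies $J'=\nabla_J\nabla r=-HJ/\sin t$. In other words,
\begin{equation}\label{jac}
J'=SJ,\qquad
S=\begin{cases}
\cot t&\text{on }E\cap\gamma'^\perp,\\[2pt]
\frac12\cot\frac t2&\text{on }E^\perp.
\end{cases}
\end{equation}

\section{Proof of theorem 1}
\noindent{\bf Proof of 1(2) and 1(3):}
If $k=1$ or $k=d$, then $S$ is scalar. By (\ref{jac}) each $J$ is a parallel
field multiplied by $2\sin\frac t2$ or by $\sin t$, respectively. Hence each
$B_m$ is isometric to an open ball of radius $\pi$ in the sphere $\Sigma$ of
curvature $\frac14$ or $1$, respectively. Since $M\setminus C$ is dense, $M$
has constant curvature, and so $M=\Sigma/\Gamma$ for a finite group $\Gamma$
acting freely. Now
\[
|\Gamma|=\frac{\Vol(\Sigma)}{\Vol(M)}\leq\frac{\Vol(\Sigma)}{\Vol(B_m)}
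=\begin{cases}2&\text{if }k=1,\\ 1&\text{if }k=d,\end{cases}
\]
and the only free isometric involution of $\Sigma$ is the antipodal map.
\qed

\medskip
\noindent{\bf Proof of 1(1) and 1(4):}
Let $k\geq2$. By Lemma \ref{key}, $M\setminus C$ is connected and dense. By
Lemma \ref{balls}, $Z$ is then a single point $m$, and $r=\dist(m,\cdot)$ on
$M$. So $M$ is compact, every geodesic from $m$ minimises exactly up to time
$\pi$, and the cut locus of $m$ is the totally geodesic submanifold $C$. By
Lemma \ref{key} again, the directions of the shortest geodesics from $q\in C$
to $m$ form the unit sphere of $E_q$. Thus $M$ is Blaschke at $m$.

It remains to find the integral cohomology, and by 1(3) we may assume
$2\leq k<d$. We use the standard argument with the Thom class. Loops can be
pushed off $C$, and both $B_m$ and $B_m\setminus\{m\}$ are simply connected.
So $M$ and $M\setminus\{m\}$ are simply connected, and $E$ is orientable. Also
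$M\setminus\{m\}$ deformation retracts onto $C$ along the meridians, while
$M\setminus C$ is contractible. For every integer $i\leq d-2$, restriction and
the Thom isomorphism therefore give
\[
H^i(M)\cong H^i(M\setminus\{m\})\cong H^i(C)
\cong H^{i+k}(M,M\setminus C)\cong\widetilde H^{i+k}(M).
\]
The composite is multiplication by the image $x\in H^k(M)$ of the Thom class.
By induction on $j\leq d$, the group $H^j(M)$ is infinite cyclic with generator
$x^{j/k}$ if $k$ divides $j$, and is zero otherwise. Since $H^d(M)\neq0$, we
conclude that
\[
d=kn,\qquad n\geq2,\qquad H^*(M,\Z)=\Z[x]/(x^{n+1}).
\]
If a simply connected finite complex has this cohomology ring, then
$\deg x\in\{2,4,8\}$ when $n=2$ (Adams \cite{Ad}), and $\deg x\in\{2,4\}$ when
$n\geq3$ (see \cite[Corollary 4L.10]{Ha}). These are precisely the rings of
$\CP^n$, $\mathbb{HP}^n$ and $\mathbb{OP}^2$.
\qed

\section{Proof of theorem 2}
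Fix $\om\in\oM$ and put $\overline u=\cos\dist(\om,\cdot)$. We recall from
\cite[Chapter 3]{Be} that $\overline u$ satisfies $(*)$ with the same $k$, and
that all geodesics of $\oM$ are $2\pi$-periodic. On $\CP^n$, the hessian of
$\overline u$ commutes with the complex structure.

We compute the volume as in \cite{RS}. The volume density in polar coordinates
at $m$ has logarithmic derivative $\tr S$, so it equals
$(\sin t)^{k-1}(2\sin\frac t2)^{d-k}$. The same is true on $\oM$. Hence
\begin{equation}\label{int}
\int_Mf(u)=\int_{\oM}f(\overline u)
\end{equation}
for every continuous $f$, and $f=1$ gives the theorem. \qed

\section{Proof of theorem 3}
Suppose that $k\geq2$ and that $E$ is parallel along every meridian. For a unit
vector $v\in T_mM$, let $L_v\subseteq T_mM$ be the $k$-plane obtained by
parallel translation of $E$ back along $\gamma_v$. Write $a(t)$ for the
parallel field along $\gamma_v$ with initial value $a$. By (\ref{jac}), the
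Jacobi field with $J(0)=0$ and $J'(0)=a+b$, where $a\in L_v\cap v^\perp$ and
$b\in L_v^\perp$, is
\begin{equation}\label{model}
J(t)=\sin t\;a(t)+2\sin\tfrac t2\;b(t).
\end{equation}
So the planes $L_v$ determine the metric, in the following sense.

\begin{lemma}\label{cartan}
Suppose that $E$ is parallel along the meridians of both $M$ and $\oM$, and
that a linear isometry $\iota:T_mM\to T_{\om}\oM$ carries each $L_v$ to
$L_{\iota v}$. Then $M$ is isometric to $\oM$.
\end{lemma}
\begin{proof}
By (\ref{model}), $\exp_{\om}\circ\,\iota\circ\exp_m^{-1}$ is a Riemannian
isometry from $B_m$ onto $B_{\om}$. Removing a closed submanifold of
codimension at least $2$ does not change distances. The map therefore extends
to a distance preserving bijection $M\to\oM$, and any such bijection is smooth.
\end{proof}

\noindent{\bf Proof of theorem 3:}
For $d=2$ this is contained in 1(2) and 1(3). Let $d=2n\geq4$. Since $M$ is
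compact and K\"ahler, $H^2(M,\R)\neq0$, so $k=2$ by Theorem 1.

Let $I$ be the complex structure and $\omega$ the K\"ahler form. Write
$H=H^++H^-$, where $H^+$ commutes and $H^-$ anticommutes with $I$. The form
$\sigma=\ip{H^+I\,\cdot}{\cdot}$ is a constant multiple of
$\sqrt{-1}\,\partial\bar\partial u$, so it is exact and
$\int_M\sigma^2\wedge\omega^{n-2}=0$. If $\lambda_1,\dots,\lambda_n$ are the
complex-linear eigenvalues of $H^+$, then the integrand is the volume form
times a nonzero constant multiple of
\[
4\sum_{i\neq j}\lambda_i\lambda_j=(\tr H)^2-2|H^+|^2 .
\]
This gives the classical identity
\[
2\int_M|H^-|^2=\int_M\bigl(2|H|^2-(\tr H)^2\bigr).
\]
By $(*)$ the integrand on the right is a function of $u$ alone. By (\ref{int})
the right side has the same value as on $\CP^n$, where $H^-=0$. Hence $H$
commutes with $I$ on $M$.

Along a meridian, $E$ is therefore spanned by $\gamma'$ and $I\gamma'$. So $E$
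is parallel, and $L_v$ is the complex line through $v$. Lemma \ref{cartan} now
applies to any unitary map $\iota$. \qed

\section{Proof of theorem 4}
By 1(3) we may assume $2\leq k<d$. Let $U_m$ be the unit sphere of $T_mM$, and
define $F:U_m\to C$ by $F(v)=\gamma_v(\pi)$.

\begin{lemma}\label{great}
The bundle $E$ is parallel along every meridian, and the fibre of $F$ through
$v$ is the unit sphere of $L_v$.
\end{lemma}
\begin{proof}
Fix $q\in C$. For a unit vector $\nu\in E_q$ put
$\phi(\nu)=-\gamma_\nu'(\pi)\in U_m$. By Lemma \ref{key}, $\phi$ maps the unit
sphere of $E_q$ onto $F^{-1}(q)$. If $v=\phi(\nu)$, then
$\gamma_v'(2\pi)=-\phi(-\nu)$. So the hypothesis $P_{2\pi}$ says that $\phi$ is
odd.

Varying $\nu$ in a direction $\xi\neq0$ gives a Jacobi field $J$ along
$\gamma_v$ with
\[
J(0)=J(\pi)=0,\qquad J'(0)=D\phi(\xi),\qquad J'(\pi)=-\xi .
\]
We use the monotonicity observed in \cite{RS}. Since
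$\cot t<\frac12\cot\frac t2$ on $(0,\pi)$, equation (\ref{jac}) shows that
$|J|/\sin t$ is nondecreasing, and is constant only if $J$ lies in $E$. Its
limits at $0$ and $\pi$ are $|D\phi(\xi)|$ and $|\xi|$. Hence $\phi$ does not
increase spherical distances:
\begin{equation}\label{lip}
\ip{\phi(\nu)}{\phi(\nu')}\geq\ip{\nu}{\nu'}\qquad\text{for all }\nu,\nu'.
\end{equation}
As $\phi$ is odd, replacing $\nu'$ by $-\nu'$ gives the reverse inequality. So
$\phi$ is the restriction of a linear isometry from $E_q$ onto a $k$-plane
$L\subseteq T_mM$.

It follows that $|J|/\sin t$ is constant. Thus $J$ lies in $E$, and
$J'=\cot t\;J$, so $J/\sin t$ is parallel, with initial value $D\phi(\xi)\in L$.
These fields and $\gamma_v'$ span $E$. Hence $E$ is parallel along $\gamma_v$
and $L_v=L$.
\end{proof}

The next lemma is the uniqueness of the Hopf fibrations, for which see
\cite{Wo,Es,Ra,GWZ}. We include a direct proof by the classical method of
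Clifford modules; compare also \cite{Ch}.

\begin{lemma}\label{hopf}
Up to a linear isometry of $T_mM$, the family of planes $L_v$ depends only on
$k$ and $n$.
\end{lemma}
\begin{proof}
In the notation of (\ref{model}), $DF_v(a+b)=2b(\pi)$. So $F$ is a Riemannian
submersion onto $(C,g/4)$, with horizontal space $L_v^\perp$ at $v$.

Fix $q\in C$. Let $L$ be the plane over $q$, and let $W=L^\perp$. For a unit
vector $a\in L$ and $w\in T_qC$, let $\mu(a,w)\in W$ be the horizontal lift of
$w$ at $a$. Take $|w|=1$ and let $a$ vary. The horizontal great circles
\[
s\longmapsto\cos s\;a+\sin s\;\mu(a,w)
\]
all project to the same geodesic. For fixed $s$, these points therefore lie in
a single plane of the family. If $0<s<\pi/2$, that $k$-plane projects onto $L$,
so it is the graph of a linear map $L\to W$. Consequently $\mu$ extends to a
bilinear map
\[
\mu:L\times T_qC\to W,\qquad|\mu(a,w)|=|a|\,|w| .
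\]
The family contains the graphs of all the maps $\mu(\cdot,w)$. Taking
$s=\pi/2$, we see that it also contains the planes $\mu(L,w)$, $w\neq0$.
Together these cover $T_mM$, so there are no others. It is thus enough to
determine $\mu$ up to isometries of $L$, $T_qC$ and $W$.

Choose an orthonormal basis $e_0,\dots,e_{k-1}$ of $L$, and identify $T_qC$
with $W$ by $\mu(e_0,\cdot)$. By polarisation, the maps $I_j=\mu(e_j,\cdot)$,
$j\geq1$, are anticommuting orthogonal complex structures on $W$.

If $k=2$, then $\mu$ is scalar multiplication on $\mathbb C^{n-1}$.

If $k=4$, the plane through a nonzero $w\in W$ has the orthogonal basis
$w,I_1w,I_2w,I_3w$. It is also the plane through $I_2w$, so it contains
$I_1I_2w$. This vector is orthogonal to $w$, $I_1w$ and $I_2w$, so it equals
$\pm I_3w$. The sign is constant by continuity, and we may take it to be $+$ by
changing the sign of $e_3$. Then $\mu$ is scalar multiplication on
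$\mathbb H^{n-1}$.

If $k=8$, then $n=2$ by Theorem 1. By Hurwitz's theorem \cite{Hu}, every
bilinear map $\R^8\times\R^8\to\R^8$ that multiplies norms is Cayley
multiplication, up to isometries of the three spaces.
\end{proof}

\noindent{\bf Proof of theorem 4:}
Lemmas \ref{great} and \ref{hopf} apply to both $M$ and $\oM$, and they supply
the hypotheses of Lemma \ref{cartan}. \qed

\bigskip
\noindent{\bf Concluding Remarks:}
\begin{enumerate}
\item It is suggested in \cite{RS} that $P_{2\pi}$ could be replaced in
Theorem 4 by $\operatorname{diam}M=\pi$. This follows from (\ref{lip}), whose
proof did not use $P_{2\pi}$.

Indeed, $m$ is then a farthest point from each $q\in C$. By Berger's lemma
\cite[Chapter 6]{CE}, the directions at $m$ of the shortest geodesics to $q$
lie in no open hemisphere. So $\sum c_i\phi(\nu_i)=0$ for finitely many unit
vectors $\nu_i\in E_q$ and numbers $c_i>0$. For every unit vector $\nu\in E_q$,
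\[
0=\sum c_i\ip{\phi(\nu_i)}{\phi(\nu)}\geq\Bigl\langle\sum c_i\nu_i,\nu\Bigr\rangle .
\]
Hence $\sum c_i\nu_i=0$, and equality holds term by term. In particular
$\phi(-\nu_1)=-\phi(\nu_1)$. By (\ref{lip}), $\phi$ must map each half great
circle from $\nu_1$ to $-\nu_1$ isometrically onto a half great circle:
\[
\phi(\cos s\;\nu_1+\sin s\;\xi)=\cos s\;\phi(\nu_1)+\sin s\;D\phi_{\nu_1}(\xi)
\]
for unit $\xi\perp\nu_1$ and $0\leq s\leq\pi$. So $\phi$ is odd, and $M$ is
$P_{2\pi}$ at $m$.
\item Ranjan and Santhanam ask whether Theorem 4 holds with no additional
hypothesis at all. We do not settle this. By the proof of Lemma \ref{great},
it amounts to asking whether $F(-v)=F(v)$ always holds.
\end{enumerate}

\end{document}
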